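\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Synthesizing exact copies of chaotic attractors of Hindmarsh--Rose neuronal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danca and Wang observed numerically that periodic switching of a parameter in the Hindmarsh--Rose neuron reproduces the attractors of the averaged system. We prove an exact form of this identity for chaotic attractors, at positive step size and without assuming uniform hyperbolicity. Given an ergodic measure of positive entropy of the averaged system, every sufficiently fast switching scheme contains a one-to-one measurable copy of almost all its trajectories. The copying map sends trajectories onto invariant curves of the algorithm, and it is close to the identity outside a set of small measure. The theorem holds for every smooth three-dimensional system with an affine parameter. We also show that the change of variables cannot be omitted, and that dimension four requires an additional hypothesis.
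\end{abstract}

\textbf{keywords}: Hindmarsh--Rose model; parameter switching; chaotic attractors; measurable structural stability

\section{Introduction}

The Hindmarsh--Rose (HR) equations \cite{HR} describe the firing of a neuron by means of three variables. Depending on the parameters, simulations show rest, periodic spiking, periodic bursting and chaos. The chaotic regimes are interlaced with periodic windows and homoclinic bifurcations \cite{Barrio}, so one cannot expect their attractors to be uniformly hyperbolic or structurally stable.

Danca and Wang \cite{DW} applied to this model the attractors synthesis (AS) algorithm of \cite{DTC}, which switches a parameter periodically during the numerical integration. Their main statement, supported by computer graphics, is that the synthesized attractor is identical to the attractor of the averaged system.

Later work proved that switched and averaged solutions are $O(h)$-close on bounded time intervals, where $h$ is the step size \cite{Mao,Danca13,DF,DKC}. This convergence underlies the decompositions of attractors in \cite{DFKC}. The constants grow exponentially with the length of the interval, so these estimates do not control limit sets. For infinite time, trapping regions persist \cite{DF}, and attracting sets are upper semicontinuous under discretization \cite{KL}. A correspondence between individual trajectories is known for hyperbolic cycles \cite{Beyn} and uniformly hyperbolic sets \cite{HPS}; see also \cite[Remark 1]{DKC}. Ornstein and Weiss \cite{OW} introduced the idea of comparing two systems by a measurable isomorphism that moves most points very little. They proved stability in this sense for Axiom A attractors.

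Without uniform hyperbolicity, Katok's theorem \cite{Katok,KM} and its versions for flows \cite{LY,LSWW} approximate a chaotic measure by horseshoes. These survive perturbation, but typically have measure zero for the given measure. Symbolic codings \cite{BCLLY} capture almost all trajectories, but describe one fixed flow. Universality theorems \cite{Krieger,QS,BCS} embed a measure abstractly in a system of larger entropy, without relating the position of a point to that of its image.

Here we obtain a correspondence that is defined on almost every trajectory, is one-to-one, is close to the identity, and exists for all sufficiently fast schemes (Theorem \ref{main}). In dimension three, the only hypothesis on the ergodic measure is positive entropy. To our knowledge this is new even for a Runge--Kutta method without switching. The new step is Proposition \ref{embed}, which embeds the given measure, by a map close to the identity, in a uniformly hyperbolic set of the same flow. Propositions \ref{shadow} and \ref{curves} adapt arguments of Katok and of Hirsch, Pugh and Shub, and we prove them in the form we need.

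Section 2 recalls the model. Section 3 proves the main theorem for a general class of systems, Section 4 treats the HR neuron, and Section 5 concludes.

\section{The Hindmarsh--Rose model}

The model is
\begin{equation}\label{HR}
\begin{aligned}
\dot x_1&=bx_1^2-ax_1^3+x_2-x_3+I,\\
\dot x_2&=c-dx_1^2-x_2,\\
\dot x_3&=p\,[s(x_1-\bar x_1)-x_3].
\end{aligned}
\end{equation}
Here $x_1$ is the voltage, and $x_2,x_3$ are a fast and a slow current. The values used in \cite{DW} are $a=c=1$, $b=3$, $d=5$, $s=4$, $\bar x_1\approx-1.6$ and $I=3.4$. The switched parameter is $p$. The right-hand side has the form
\begin{equation}\label{class}
f_p=f_0+p\,g,
\end{equation}
with $g(x)=(0,0,s(x_1-\bar x_1)-x_3)$.

For the above values, the divergence equals $2-p$ on the plane $x_1=1$. Thus the volume contraction assumed in \cite{DW} does not hold everywhere for small $p$. We shall not use it.

\section{Attractors synthesis algorithm and exact copies}

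In this section $f_p$ is any family (\ref{class}) with $f_0,g\in C^\infty(\R^n,\R^n)$, and the letters $a,c,d,s$ are free for other uses. Fix a compact parameter interval $\mathcal P$ and a target value $p^*\in\mathcal P$. Write $f=f_{p^*}$, and let $\varphi^t$ be its flow.

Fix an integrator, either the exact flow or a consistent explicit Runge--Kutta method. The scheme $[m_1p_1,\dots,m_Np_N]$, with $p_k\in\mathcal P$ and positive integers $m_k$, takes $m_1$ steps of size $h$ with $p=p_1$, then $m_2$ steps with $p=p_2$, and so on periodically.

\begin{notation}
The map given by one full period of the scheme is $G$. We put
\[
\tau=h\sum_k m_k,\qquad \bar p=\frac{\sum_k m_kp_k}{\sum_k m_k},\qquad \nu=\tau+|\bar p-p^*| .
\]
The $\omega$-limit set of $z$ under $G$ is $\omega_G(z)$, and $d_H$ is the Hausdorff distance.
\end{notation}

The setting of \cite{DW} is $\bar p=p^*$. Allowing a small mismatch covers targets that integer weights cannot reach. As in \cite{DW}, a synthesized attractor is the $\omega$-limit set of a numerical orbit. We sample once per period; the intermediate steps are within $O(\tau)$ of the samples.

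\medskip
\noindent\textbf{Assumption A.1.} $\mu$ is an ergodic invariant probability measure of $\varphi^t$, with positive entropy and compact support $A$. We then call $(A,\mu)$ \emph{chaotic}.

\noindent\textbf{Assumption A.2.} Zero is a simple Lyapunov exponent of $\mu$.

\begin{remark}\label{three}
For $n=3$, A.2 follows from A.1. Indeed, Ruelle's inequality \cite{Ruelle}, applied in both time directions, gives a positive and a negative exponent. The flow direction gives the exponent zero.
\end{remark}

\begin{definition}\label{copy}
A scheme synthesizes an \emph{$\eps$-copy} of $(A,\mu)$ if there are a flow-invariant Borel set $X\subset A$ with $\mu(X)=1$ and an injective Borel map $\Psi:X\to\R^n$, Lipschitz along trajectories, such that:

(i) $G$ maps the image of each trajectory in $X$ onto itself, and
\begin{equation}\label{conj}
G(\Psi(x))=\Psi\big(\varphi^{\tau\sigma(x)}x\big),\qquad |\sigma(x)-1|\le\eps\qquad(x\in X);
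\end{equation}

(ii) $\Psi(X)$ lies within $\eps$ of $A$, and $\mu\{x:|\Psi(x)-x|>\eps\}\le\eps$.
\end{definition}

Equation (\ref{conj}) has no error term. In the coordinates $\Psi$, the algorithm moves exactly along the trajectories of the target system, at nearly the correct speed.

All constructions take place near $A$. We therefore cut off $f_0$ and $g$ outside a large ball, so that all their derivatives are bounded, and put $V=\sup|f|$. One step of the integrator is $\mathrm{id}+hf_{p_k}+O(h^2)$ in the $C^1$ norm. Hence $G=\mathrm{id}+\tau f_{\bar p}+O(\tau^2)$, and $G$ is a diffeomorphism for small $\tau$. Comparison with $\varphi^\tau$ and the discrete Gronwall inequality give, uniformly over schemes,
\begin{equation}\label{finite}
\|G-\varphi^\tau\|_{C^1}=O(\nu\tau),\qquad \|G^j-\varphi^{j\tau}\|_{C^1}=O(\nu)\quad\text{for bounded }j\tau .
\end{equation}

The map $\varphi^t$ is ergodic for all but countably many $t$ \cite{PS}. We choose the unit of time so that $T=\varphi^1$ is ergodic, and denote its entropy by $\eta\in(0,\infty)$. Put
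\[
d_K(x,y)=\max_{0\le t\le K}|\varphi^tx-\varphi^ty|,\qquad B_K(y,\delta)=\{x:d_K(x,y)\le\delta\}.
\]
We use four classical facts.

\begin{itemize}
\item[(F1)] (Oseledets--Pesin reduction \cite{KM}.) There is $\chi>0$ with the following property. For $\kappa=\chi/10$ there are Borel matrices $W(x)$ and a Borel function $\ell\ge1$, on a $T$-invariant set of full measure, such that
\begin{gather*}
W(Tx)^{-1}DT(x)W(x)=\mathrm{diag}(U(x),1,S(x)),\quad W(x)(0,1,0)=f(x),\\
\|U^{-1}\|,\|S\|\le e^{-\chi},\qquad \|W^{\pm1}\|\le\ell,\qquad \ell(T^{\pm1}x)\le e^{\kappa}\ell(x).
\end{gather*}
The central column can be taken to be $f(x)$ because, by A.2, this invariant vector spans the Oseledets space of exponent zero.

\item[(F2)] (Brin--Katok \cite{BK}, with Egorov's theorem.) For every sufficiently small $\delta>0$ there is $Y\subset A$ with $\mu(Y)>3/4$ such that, for all large $K$, we have $\mu(B_K(y,3\delta))\le e^{-\eta K/2}$ for all $y\in Y$.

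\item[(F3)] (Rudolph \cite{Rudolph}.) Let $0<r_-<r_+$. Off an invariant null set, the flow has a Borel cross-section $Z$ with return time $r(z)\in[r_-,r_+]$. The measure $\mu$ corresponds to the normalized product $\mu_Z\times dt$, where $\mu_Z$ is an ergodic probability for the return map. This map has finite entropy, by Abramov's formula.

\item[(F4)] (Krieger \cite{Krieger}.) An invertible ergodic transformation of finite entropy $\eta'$ has a partition into at most $e^{\eta'}+1$ sets whose two-sided itineraries separate points off a null set.
\end{itemize}

Given $P\subset A$, a \emph{$P$-arc} $(x,l)$ is a trajectory segment $\varphi^{[0,l]}x$ with integer $l\ge1$ and $x,T^lx\in P$. We first join such arcs into true trajectories. It is important that the time error per arc does not grow with its length.

\begin{proposition}\label{shadow}
Assume A.1 and A.2, and let $0<\delta<1$. There is a Borel set $P\subset A$ with $\mu(P)>0$ and the following property. For every finite nonempty set $\mathcal S$ of $P$-arcs, there are continuous maps $\pi:\mathcal S^{\Z}\to\R^n$ and $\lambda:\mathcal S^{\Z}\to\R$ such that, for $\omega=(x_i,l_i)_{i\in\Z}$,
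\begin{equation}\label{sh}
\pi(\mathrm{shift}\,\omega)=\varphi^{\lambda(\omega)}\pi(\omega),\quad |\lambda(\omega)-l_0|\le\delta,\quad d_{l_0+1}(\pi(\omega),x_0)\le\delta .
\end{equation}
The trajectories through $\pi(\mathcal S^{\Z})$ form a compact uniformly hyperbolic set $\Lambda$ without equilibria.
\end{proposition}

\begin{proof}
Choose $\ell_0$ with $\mu\{\ell\le\ell_0\}>0$. For small $\rho>0$, let $P\subset\{\ell\le\ell_0\}$ be a set of positive measure on which both $x$ and $W(x)$ vary by at most $\rho^2$. The constants in the $O$-terms below depend only on $f,\chi,\ell_0$.

List the integer-time points of the successive arcs of $\omega$ as $(y_j)_{j\in\Z}$, omitting the last point of each arc, with $y_0=x_0$. Let $k_j$ be the distance from $j$ to the nearest index at which an arc starts, and put $r_j=\rho e^{-3\kappa k_j}$. Since both ends of each arc lie in $P$,
\[
\ell(y_j)\le\ell_0e^{\kappa k_j},\qquad \ell(y_j)^3r_j=O(\rho),\qquad r_{j\pm1}\le e^{3\kappa}r_j .
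\]
Write $W_j,U_j,S_j$ for the matrices at $y_j$. We seek $\zeta_j=(u_j,t_j,v_j)$ such that the points $z_j=y_j+W_j(u_j,0,v_j)$ satisfy $\varphi^{1+t_j}z_j=z_{j+1}$. The norm of $\zeta_j$ is the largest norm of its three components. Define $R_j=(R_j^u,R_j^c,R_j^s)$ by
\[
W_{j+1}^{-1}\big[\varphi^{1+t}(y_j+W_j(u,0,v))-y_{j+1}\big]=(U_ju,t,S_jv)+R_j(u,t,v).
\]
Inside an arc, $R_j(0)$ and $DR_j(0)$ vanish. At a junction both are $O(\rho^2)$, and $r_j\ge\rho e^{-3\kappa}$. Always $D^2R_j=O(\ell(y_{j+1})\ell(y_j)^2)$. Hence
\[
R_j=O(\rho r_j),\qquad DR_j=O(\rho)\qquad\text{on }|\zeta|\le r_j .
\]
The equations to be solved are
\begin{gather*}
u_j=U_j^{-1}\big(u_{j+1}-R^u_j(\zeta_j)\big),\qquad t_j=-R_j^c(\zeta_j),\\
v_j=S_{j-1}v_{j-1}+R^s_{j-1}(\zeta_{j-1}).
\end{gather*}
Since $e^{3\kappa-\chi}<1$, for small $\rho$ the right-hand sides define a contraction of the unit ball of the norm $\sup_j|\zeta_j|/r_j$. Take its fixed point, and set
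\[
\pi(\omega)=z_0,\qquad \lambda(\omega)=l_0+\sum_{0\le j<l_0}t_j .
\]
Uniqueness gives the first relation in (\ref{sh}). The sum of $|t_j|$ over any one arc is at most $2\rho/(1-e^{-3\kappa})$, and $|z_j-y_j|=O(\rho)$. This gives the other two relations for small $\rho$. Each coordinate of each Picard iterate of zero depends on finitely many arcs, and the iterates converge uniformly. So $\pi$ and $\lambda$ are continuous, and $\Lambda$ is compact.

Finally, $W_j^{-1}f(z_j)=(0,1,0)+O(\rho)\neq0$, and
\[
W_{j+1}^{-1}D\varphi^{1+t_j}(z_j)W_j=\mathrm{diag}(U_j,1,S_j)+O(\rho).
\]
Exponential dichotomies persist under uniformly small perturbations \cite[Section 7.6]{Henry}. Apply this to the above matrices multiplied by $e^{\chi/2}$ and by $e^{-\chi/2}$. We obtain a uniform splitting into an expanded space, a contracted space, and a line that contains all bounded solutions. The line is therefore spanned by $W_j^{-1}f(z_j)$. As $\mathcal S$ is finite, the matrices $W_j^{\pm1}$ are uniformly bounded. Thus $\Lambda$ is uniformly hyperbolic.
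\end{proof}

Next we cut each typical trajectory into long blocks and replace them by arcs from a finite list. This loses information. As in the proofs of Krieger's theorem, we store the lost information in a small fraction of the time, here by inserting short \emph{label arcs}. The labels will also reveal where the blocks begin, so that the original trajectory can be recovered from its shadow.

\begin{proposition}\label{embed}
Assume A.1 and A.2, and let $0<\gamma<1$. There are a compact uniformly hyperbolic set $\Lambda$, without equilibria and within $\gamma$ of $A$, a flow-invariant Borel set $X\subset A$ of full measure, and a Borel injection $\Theta:X\to\Lambda$ such that
\[
\Theta(\varphi^tx)=\varphi^{\alpha_x(t)}\Theta(x),\qquad \mu\{x:|\Theta(x)-x|>\gamma\}\le\gamma .
\]
Here $\alpha_x(0)=0$, and $\alpha_x$ is continuous and piecewise linear with slopes in $[1,1+\gamma]$.
\end{proposition}

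\begin{proof}
We discard flow-invariant null sets as needed, and call what remains $X$.

\emph{Step 1: a partition, and the constants.} By (F3) and (F4), take a cross-section $Z_0$ with return times in $[3,4]$, and a finite generating partition $\xi_0$ for its return map. Let $\xi$ be a finite Borel partition of $X$ into sets of $d_1$-diameter at most $\gamma/2$. We require that the atom of a point determine both the $\xi_0$-atom of its last visit to $Z_0$ and the integer part of the time since that visit. Then:
\begin{itemize}
\item[(S)] Let $(t_j)$, $(t_j')$ be nondecreasing sequences, unbounded in both directions, with gaps at most $1$ and $t_0=t_0'=0$. If $\varphi^{t_j}x$ and $\varphi^{t'_j}x'$ lie in the same atom for every $j$, then $x'=\varphi^tx$ with $|t|<1$.
\end{itemize}
Indeed, at most one visit to $Z_0$ occurs between consecutive samples, and one occurs exactly when the integer part decreases. So the samples determine the $\xi_0$-itinerary, hence the last visit to $Z_0$ up to time zero. They also determine the integer part of the time since then.

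Fix an integer $q\ge46/\gamma^2$ and put $L=qK$, where $K$ is a large integer to be chosen last. The \emph{name} of $x$ is the list of the atoms containing $x,Tx,\dots,T^{L-1}x$. Choose $\beta\in(0,1/8)$ so small that, for all $K$,
\begin{equation}\label{hamming}
\sum_{i\le4\beta L}\binom Li|\xi|^i\le e^{\eta K/10}.
\end{equation}
This is possible because the logarithm of the sum is at most $L$ times $-4\beta\log(4\beta)-(1-4\beta)\log(1-4\beta)+4\beta\log|\xi|$.

Choose compact subsets of the atoms whose union $Q$ has measure greater than $1-\beta$. Choose $\delta<\gamma/2$ such that these compact sets are more than $6\delta$ apart and (F2) holds. Take $Y$ from (F2) and $P$ from Proposition \ref{shadow}. All these choices are independent of $K$, and the symbols $O$ and $o$ now refer to $K\to\infty$.

Let $P_K$ be the set of points that visit $P$ at an integer time in $[-K,0]$ and at an integer time in $[0,K]$. By ergodicity, $\mu(P_K)\to1$. A time shift of at most $\delta/V$ moves a point by at most $\delta$ in each metric $d_K$. Using a grid of this mesh, we obtain for $y\in Y$ and any compact interval $J$
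\begin{equation}\label{hit}
\mu\{x:\varphi^Jx\text{ meets }B_K(y,2\delta)\}\le(1+V|J|/\delta)\,e^{-\eta K/2}.
\end{equation}

\emph{Step 2: label arcs.} The set $Y'=Y\cap T^{-K}Y\cap P_K\cap T^{-3K}P_K$ has measure at least $1/3$ for large $K$. For $a\in Y'$ put
\[
D(a)=B_K(a,2\delta)\cup B_K(T^Ka,2\delta).
\]
Draw $M=\lceil e^{\eta K/5}\rceil$ independent points with law $\mu(\,\cdot\mid Y')$. By (\ref{hit}), the probability that
\begin{equation}\label{labels}
\varphi^{[-K,4K]}a_i\cap D(a_j)=\emptyset\qquad\text{for all }i\ne j
\end{equation}
fails is $O(M^2Ke^{-\eta K/2})=o(1)$. Fix points $a_1,\dots,a_M\in Y'$ satisfying (\ref{labels}), and call them \emph{labels}. On the trajectory of each label choose a $P$-arc that starts at an integer time in $[-K,0]$ and ends in $[3K,4K]$. This is its \emph{label arc}.

\emph{Step 3: data arcs.} Let $\Gamma$ be the set of points $x$ such that
\begin{itemize}
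\item[(a)] $T^{-7K}x$ and $T^{L+7K}x$ lie in $P_K$;
\item[(b)] $T^jx\in Q$ for at least $(1-2\beta)L$ of the indices $0\le j<L$;
\item[(c)] $\varphi^{[-8K,L+8K]}x$ meets none of the sets $D(a_i)$.
\end{itemize}
By (\ref{hit}), condition (c) fails on a set of measure $O(MKe^{-\eta K/2})$. Together with the ergodic theorem, this gives $\mu(\Gamma)\to1$.

Let $\mathcal C\subset\Gamma$ contain one point for each name that occurs in $\Gamma$. On the trajectory of each $c\in\mathcal C$ choose a $P$-arc that starts at an integer time in $[-8K,-7K]$ and ends in $[L+7K,L+8K]$. This is its \emph{data arc}.

Call distinct points $c,c'\in\mathcal C$ \emph{neighbours} if $d_L(c',\varphi^tc)\le2\delta$ for some $|t|\le7K$, and the same holds with $c$ and $c'$ exchanged. Using the time grid again, the neighbours of $c$ lie in $O(K)$ balls $B_L(\varphi^tc,3\delta)$. Two points of $\mathcal C$ in one such ball are $6\delta$-close in $d_L$. Their names agree at every index where both orbits are in $Q$, so by (b) they differ in at most $4\beta L$ places. By (\ref{hamming}), each $c$ has $O(Ke^{\eta K/10})$ neighbours. We can therefore colour $\mathcal C$ greedily with $O(Ke^{\eta K/10})$ colours so that neighbours have different colours. This device comes from zero-error coding \cite{Wits}.

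\emph{Step 4: assigning the arcs.} Take a cross-section $Z$ with return time $r(z)\in[L-1,L]$. We have
\[
\int_0^{L-1}\mu_Z\{z:\varphi^tz\notin\Gamma\}\,dt\le L\,(1-\mu(\Gamma)).
\]
After replacing $Z$ by a suitable $\varphi^tZ$, we may thus assume $\mu_Z(Z\setminus\Gamma)=o(1)$. Write $(z_i)_{i\in\Z}$ for the successive returns of $z=z_0\in Z$.

For $z\in Z\cap\Gamma$, let $c(z)\in\mathcal C$ have the same name as $z$. For $z\in Z\setminus\Gamma$, let $c(z)$ be one fixed element of $\mathcal C$. The \emph{record} of $z$ consists of the colour of $c(z)$, the information whether $z\in\Gamma$, and, if $z\notin\Gamma$, the name of $z$. Thus $c(z)$ and the record together determine the name of $z$. The Shannon entropy of the record is at most
\[
\frac{\eta K}{10}+O(\log K)+\mu_Z(Z\setminus\Gamma)\,L\log|\xi|=\frac{\eta K}{10}+o(K).
\]
For large $K$ this is less than $\log(M-1)$. Apply (F4) to the factor of the return map generated by the records. We get a Borel map $a:Z\to\{a_1,\dots,a_M\}$ such that, off an invariant null set,
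\begin{equation}\label{code}
\text{the sequence }(a(z_i))_{i\in\Z}\text{ determines the record of every }z_i .
\end{equation}

\emph{Step 5: the map $\Theta$.} Apply Proposition \ref{shadow} to the finite set of all label arcs and data arcs. The resulting set $\Lambda$ lies within $\delta$ of $A$. For $z\in Z$, let $\omega(z)$ list, for each $i$ in turn, the label arc of $a(z_i)$ and then the data arc of $c(z_i)$. Put the data arc of $c(z)$ in position zero. If this arc starts at $T^{-u}c(z)$, set $y(z)=\varphi^u\pi(\omega(z))$. By (\ref{sh}) and the bounds on the lengths of the arcs,
\[
d_L(y(z),c(z))\le\delta,\qquad y(z_1)=\varphi^{r'(z)}y(z),\qquad L\le r'(z)\le L+22K .
\]
For $0\le t\le r(z)$ define $\Theta(\varphi^tz)=\varphi^{\alpha(t)}y(z)$. Here $\alpha(t)=t$ up to time $r(z)-\gamma L/2$, after which $\alpha$ is linear with $\alpha(r(z))=r'(z)$. The second slope lies between $1$ and $1+46K/(\gamma L)\le1+\gamma$. The definitions on consecutive blocks agree at their common endpoint, and $\Theta$ is Borel.

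If $z\in\Gamma$, then $z$ and $c(z)$ have the same name, so $d_L(z,c(z))\le\gamma/2$. Hence $|\Theta(\varphi^tz)-\varphi^tz|\le\gamma$ for $0\le t\le r(z)-\gamma L/2$. The remaining points have measure at most
\[
\frac{\gamma L/2+L\,\mu_Z(Z\setminus\Gamma)}{L-1}=\frac\gamma2+o(1).
\]
Fix $K$ so large that this is at most $\gamma$ and all the earlier requirements hold.

\emph{Step 6: injectivity.} Suppose $\Theta(x)=\Theta(x')=y$. Let $(z_i)$ and $(z_i')$ be the visits of $x$ and $x'$ to $Z$. The time axis of the trajectory $\varphi^ty$ has two subdivisions into closed intervals, one coming from $x$ and one from $x'$. In each subdivision, label intervals alternate with data intervals, and on each interval the trajectory follows the corresponding arc within $\delta$. Label intervals have length in $(2K,6K]$. Data intervals are longer than $L>46K$.

Let $J$ be a label interval of one subdivision, with label $a$. It contains an interval $[t_0,t_0+2K]$ with $d_{2K}(\varphi^{t_0}y,a)\le\delta$. This interval contains at most one division point of the other subdivision. So one of its two halves lies in a single interval $J'$ of that subdivision. By the triangle inequality, the arc followed on $J'$ meets $D(a)$. By (c) it is not a data arc, and by (\ref{labels}) it is the label arc of $a$.

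Thus every label interval of either subdivision meets a label interval of the other with the same label. By the length bounds it meets no further label interval. This defines an order-preserving bijection. After shifting the indices of $(z'_i)$, the $i$th label intervals intersect and $a(z_i)=a(z'_i)$ for all $i$. By (\ref{code}), $z_i$ and $z_i'$ have the same record.

Let $s_i$ and $s_i'$ be the times that correspond to $y(z_i)$ and $y(z_i')$ in the two subdivisions. Each follows the end of its label interval by a delay in $[7K,8K]$. Hence $|s_i'-s_i|\le7K$. Data arcs cover the times $[-7K,L+7K]$, so comparison with $\varphi^ty$ gives
\[
d_L\big(c(z_i'),\varphi^{s_i'-s_i}c(z_i)\big)\le2\delta,
\]
and likewise with the roles exchanged. The points $c(z_i)$ and $c(z'_i)$ are therefore equal or neighbours. They have the same colour, so they are equal. It follows that $z_i$ and $z_i'$ have the same name for every $i$.

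Now apply (S), sampling each block at the times $0,1,\dots,L-1$. We get $z_0'=\varphi^tz_0$ with $|t|<1$. Both points lie in $Z$, so $z'_0=z_0$, and $\varphi^{s_0}y=\varphi^{s_0'}y$.

If $s_0\ne s_0'$, then $y$ is periodic with period at most $7K$. The piece $\varphi^{[t_0,t_0+K]}y$ then recurs inside a data interval, contrary to (c). Hence $s_0=s_0'$. Writing $x=\varphi^tz_0$ and $x'=\varphi^{t'}z_0$, we have $\alpha_{z_0}(t)=-s_0=-s_0'=\alpha_{z_0}(t')$. Therefore $x=x'$.
\end{proof}

It remains to transfer $\Lambda$ from the flow to the algorithm.

\begin{proposition}\label{curves}
Let $\Lambda$ be a compact uniformly hyperbolic set of $\varphi^t$ without equilibria. There is $C$ such that every scheme with sufficiently small $\nu$ admits a continuous injection $H:\Lambda\to\R^n$ with the following properties. For each $y\in\Lambda$, the function $t\mapsto H(\varphi^ty)-\varphi^ty$ is bounded by $C\nu$ and is $C\nu$-Lipschitz. Moreover,
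\[
G^{\pm1}(H(y))=H(\varphi^{\theta_\pm(y)}y),\qquad|\theta_\pm(y)\mp\tau|\le C\nu\tau .
\]
\end{proposition}

\begin{proof}
Choose $T_0$ such that $D\varphi^{T_0}$ on the stable bundle, and $D\varphi^{-T_0}$ on the unstable bundle, have norm at most $1/8$. Put $F=G^{\lfloor T_0/\tau\rfloor}$. By (\ref{finite}), $\|F-\varphi^{T_0}\|_{C^1}=O(\nu)$.

Fix $y\in\Lambda$. Along its trajectory the two bundles are carried by $D\varphi^t$, so they are smooth in $t$ with uniformly bounded derivatives. Parallel transport in each bundle gives orthonormal frames $E^u(t),E^s(t)$ with the same property. For $w=(u,v)$, with $|w|=\max(|u|,|v|)$, put
\[
\Xi(t,w)=\varphi^ty+E^u(t)u+E^s(t)v .
\]
On $\Lambda$, both $|f|$ and the angles of the splitting are bounded below. So $\Xi$ is a diffeomorphism on a ball of fixed radius about each $(t,0)$, with bounds independent of $t$ and $y$. In these coordinates $F$ lifts to
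\[
\tilde F(t,u,v)=(t+T_0,\,U(t)u,\,S(t)v)+R(t,w).
\]
The matrices $U^{-1}$ and $S$ have norm at most $1/8$ and are uniformly Lipschitz in $t$. Also $R=O(|w|^2+\nu)$ and $DR=O(|w|+\nu)$.

Let $C_1\nu\le r\le r_0$, where $C_1$ is a large constant and $r_0$ a small one. The sequences $\mathbf w=(w_j)_{j\in\Z}$ with $|w_j|\le r$ form a complete metric space for $\|\mathbf w\|=\sup_j2^{-|j|}|w_j|$. Given $t_0$ and $\mathbf w$, solve $t_{j+1}=t_j+T_0+R^c(t_j,w_j)$ forwards and backwards. Define $\tilde{\mathbf w}$ by
\[
\tilde u_j=U(t_j)^{-1}\big(u_{j+1}-R^u(t_j,w_j)\big),\qquad \tilde v_{j+1}=S(t_j)v_j+R^s(t_j,w_j).
\]
Then $|\tilde w_j|\le r/8+O(r^2+\nu)\le r$. For two sets of data, induction in both directions gives
\[
|t_j-t_j'|\le2^{|j|}\big(|t_0-t_0'|+\|\mathbf w-\mathbf w'\|\big).
\]
Consequently,
\[
\|\tilde{\mathbf w}-\tilde{\mathbf w}'\|\le\big(\tfrac14+O(r)\big)\|\mathbf w-\mathbf w'\|+O(r)\,|t_0-t_0'| .
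\]
So for each $t_0$ there is exactly one point $(t_0,\hat w(t_0))$ whose full $\tilde F$-orbit stays in the tube $|w|\le r_0$. Taking $r=C_1\nu$ shows that $\hat w$ and its Lipschitz constant are $O(\nu)$.

Set $H(y)=\Xi(0,\hat w(0))$. By uniqueness, this does not depend on the frames, and $H(\varphi^ty)=\Xi(t,\hat w(t))$. The first two estimates follow. If $y_k\to y$, then along a subsequence the frames converge locally uniformly and the lifted orbits converge coordinatewise. The limit is an orbit in the tube about $y$ with $t_0=0$. Uniqueness therefore also gives the continuity of $H$.

The maps $G^{\pm1}$ commute with $F$ and move points by $O(\tau)$. They take the $F$-orbit of $H(y)$ to an orbit that still lifts to the tube $|w|\le r_0$. Hence $G^{\pm1}(H(y))=H(\varphi^{\theta_\pm}y)$ with $\theta_\pm=O(\tau)$. Subtract $H(y)$ from both sides, and use (\ref{finite}) and the Lipschitz estimate. This gives $\pm\tau f(y)=\theta_\pm f(y)+O(\nu\tau)$, which is the required bound.

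Finally, suppose $H(y)=H(y')$. Following the common $F$-orbit, we see that the trajectories of $y$ and $y'$ stay $O(\nu)$-close for all time, after an increasing piecewise linear time change that fixes zero. Hyperbolic sets are expansive \cite{FH}, so $y'=\varphi^ty$, where $|t|$ is as small as we wish when $\nu$ is small. Then $\Xi(t,\hat w(t))=\Xi(0,\hat w(0))$, and the local injectivity of $\Xi$ gives $t=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume A.1, and also A.2 if $n>3$. For every $\eps\in(0,1)$ there is $\nu_0>0$ such that every scheme with $\nu\le\nu_0$ synthesizes an $\eps$-copy of $(A,\mu)$. The set $X$ does not depend on the scheme.

Moreover, let $x\in X$, and write $z_j=G^j(\Psi(x))=\Psi(\varphi^{t_j}x)$, with the times $t_j$ given by (\ref{conj}). Then
\begin{gather}
\limsup_{J\to\infty}\frac1J\,\#\{0\le j<J:|z_j-\varphi^{t_j}x|>\eps\}\le\eps,\label{track}\\
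\limsup_{J\to\infty}\Big|\frac1J\sum_{j=0}^{J-1}\psi(z_j)-\int\psi\,d\mu\Big|\le\eps\quad\text{if }|\psi|\le1,\ \mathrm{Lip}\,\psi\le1,\label{hist}\\
d_H(\omega_G(z_0),A)\le\eps.\label{haus}
\end{gather}
\end{theorem}

\begin{proof}
Apply Proposition \ref{embed} with a small $\gamma\le\eps/2$. Restrict $X$ to the points whose forward time averages converge to the $\mu$-averages, both for all continuous functions and for the indicator of $\{|\Theta-\mathrm{id}|>\gamma\}$. Apply Proposition \ref{curves} to $\Lambda$, taking $\nu_0\le\gamma$ so small that it applies and $C\nu_0\le\gamma$. Put
\[
\Psi=H\circ\Theta,\qquad \tau\sigma(x)=\alpha_x^{-1}\big(\theta_+(\Theta(x))\big).
\]
Then $\Psi$ is a Borel injection, and (\ref{conj}) holds with $|\sigma-1|\le2\gamma$. Both $G$ and $G^{-1}$ preserve the image of each trajectory. Since $|\Psi-\Theta|\le\gamma$, property (ii) holds as well. Along trajectories, $\Psi$ has Lipschitz constant at most $2(V+1)$ as a function of time.

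In the rest of the proof, constants depend only on $V$ and the diameter of $A$. We have $t_{j+1}-t_j=\tau(1+O(\gamma))$ and $\tau\le\gamma$. So every bounded Lipschitz function $u$ satisfies
\[
\frac1J\sum_{j=0}^{J-1}u(t_j)=\frac1{t_J}\int_0^{t_J}u(t)\,dt+O\big(\gamma(\sup|u|+\mathrm{Lip}\,u)\big).
\]
The function $u(t)=|\Psi(\varphi^tx)-\varphi^tx|$ is bounded and Lipschitz, and it is at most $2\gamma$ outside a set of times of density at most $\gamma$. Hence
\[
\limsup_{J\to\infty}\frac1J\sum_{j=0}^{J-1}|z_j-\varphi^{t_j}x|=O(\gamma).
\]
For small $\gamma$, Markov's inequality gives (\ref{track}). Taking also $u(t)=\psi(\varphi^tx)$ gives (\ref{hist}), with the bound $O(\gamma)$.

For $y\in A$ let $\psi_y=\max(0,\eps-|\cdot-y|)$. As $A$ is the compact support of $\mu$, the integrals $\int\psi_y\,d\mu$ have a positive minimum over $y\in A$. Choose $\gamma$ so that the bound $O(\gamma)$ is below this minimum. Then $(z_j)$ comes within $\eps$ of every $y\in A$ infinitely often. Together with (ii), this proves (\ref{haus}).
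\end{proof}

Estimates (\ref{hist}) and (\ref{haus}) are rigorous counterparts of the superimposed histograms and phase portraits in \cite{DW}. Estimate (\ref{track}) compares individual solutions over infinite time.

\begin{remark}
Assumption A.2 cannot be dropped for $n=4$. Consider
\begin{gather*}
\dot x_1=10(x_2-x_1),\qquad \dot x_2=-10x_1-x_2-x_1x_3,\\
\dot x_3=x_1x_2-\tfrac83(x_3+38x_4),\qquad \dot x_4=-x_4(x_4-1)^2+px_4 .
\end{gather*}
For $p^*=0$, the hyperplane $x_4=1$ carries the classical Lorenz system in the variables $(x_1,x_2,x_3+38)$. It therefore carries a chaotic measure \cite{Tucker,APPV}.

Alternate $p=-1$ and $p=1$ with equal weights, exact integration and any $h>0$. If $x_4\ne0$, then $\log|x_4|$ decreases over each period by $\int(x_4-1)^2dt>0$. The continuous period map of $x_4$ thus strictly decreases $|x_4|$ away from zero, and so $x_4\to0$. Since
\[
\tfrac12\tfrac{d}{dt}(x_1^2+x_2^2+x_3^2)=-10x_1^2-x_2^2-\tfrac83x_3^2-\tfrac{304}3x_3x_4,
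\]
every switched solution tends to the origin. No $\eps$-copy exists for $\eps<1$.
\end{remark}

\section{Exact synthesis of HR attractors}

Suppose that only two values $p_1<p_2$ are accessible in (\ref{HR}). For any $p^*\in(p_1,p_2)$ there are schemes $[m_1p_1,m_2p_2]$ with arbitrarily small $\nu$: choose the weights first and then $h$. The next result covers the three kinds of attractor listed in \cite{DW}.

\begin{theorem}\label{HRthm}
Consider (\ref{HR}) with arbitrary real coefficients, and let $A$ be a compact invariant set for $p=p^*$.

(a) If $(A,\mu)$ is chaotic and $\eps\in(0,1)$, then every scheme with sufficiently small $\nu$ synthesizes an $\eps$-copy of it, and (\ref{track})--(\ref{haus}) hold.

(b) Let $A$ be asymptotically stable, and let it be an equilibrium, a limit cycle or a chaotic set. Let $\mathcal U$ be a compact neighbourhood of $A$ in its basin. For small $\nu$, the map $G$ has a compact invariant set $A^*$ that attracts $\mathcal U$, and $d_H(A^*,A)\to0$ as $\nu\to0$. In the chaotic case, $A^*$ contains the copies in (a) when $\eps$ is small.
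\end{theorem}

\begin{proof}
Part (a) follows from (\ref{class}), Remark \ref{three} and Theorem \ref{main}.

For (b) we begin with the usual upper semicontinuity argument (cf.\ \cite{KL}). Take the cut-off ball large enough to contain a neighbourhood of the forward orbit of $\mathcal U$. Let $\eps$ be so small that the closed $\eps$-neighbourhood $\mathcal N$ of $A$ lies in $\mathcal U$. Choose $T_1\ge1$ such that $\varphi^t\mathcal U$ is within $\eps/2$ of $A$ for $t\ge T_1$. By (\ref{finite}), for small $\nu$ we have $G^j\mathcal U\subset\mathcal N$ whenever $T_1\le j\tau\le3T_1$. By iteration this holds whenever $j\tau\ge T_1$. Therefore
\[
A^*=\bigcap_{i\ge0}\overline{\bigcup_{j\ge i}G^j\mathcal U}\subset\mathcal N
\]
is nonempty, compact and invariant. It attracts $\mathcal U$ and contains every invariant subset of $\mathcal U$. This settles the case of an equilibrium.

If $A$ is a cycle, follow a point of $A^*$ for one period of the cycle. By (\ref{finite}), its orbit passes within $O(\eps+\nu)$ of every point of $A$.

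If $A$ is chaotic, then $A^*$ contains the closure of the invariant set $\Psi(X)$. By (\ref{haus}), it comes within $\eps$ of every point of $A$.
\end{proof}

The same proof applies to the classical Lorenz attractor, which is known to be chaotic in the sense of A.1 \cite{Tucker,APPV} and is not uniformly hyperbolic.

In \cite{DW}, two attractors are called identical when their limit sets coincide. We show that this literal identity fails, so that a change of variables is needed.

\begin{proposition}\label{rigid}
In (\ref{HR}) let $s,d\ne0$. Fix a scheme $[m_1p_1,m_2p_2]$ with $p_1\ne p_2$ and $\bar p=p^*$, and let the integrator be exact or of order at least two.

(a) Given a limit cycle of the averaged system, for all sufficiently small $h$ it contains no forward orbit of $G$. In particular it is not a synthesized attractor.

(b) Given a chaotic pair $(A,\mu)$ and $\eps\in(0,1)$, for all sufficiently small $h$ the map $\Psi$ in Theorem \ref{main} cannot be the identity.
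\end{proposition}

\begin{proof}
Write $f_0=(F_1,F_2,0)$ and $w=s(x_1-\bar x_1)-x_3$. Taylor expansion gives, uniformly on compact sets,
\begin{equation}\label{bracket}
G(x)=\varphi^\tau x+\tfrac12m_1m_2(p_2-p_1)h^2\,v(x)+O(h^3),
\end{equation}
where $v=Dg\,f_0-Df_0\,g=(w,0,sF_1)$. The vectors $v$ and $f=(F_1,F_2,p^*w)$ are independent wherever $wF_2\ne0$.

Every nonconstant trajectory contains such a point. Otherwise, by analyticity, $w\equiv0$ or $F_2\equiv0$ along it. In the first case $x_3$, then $x_1$, and then $x_2$ are constant. In the second case $x_2$, then $x_1$, and then $x_3$ are constant.

Take a small neighbourhood $\mathcal W$ of such a point. Suppose that $G(x)=\varphi^tx$ for some $x\in\mathcal W$ and $|t|\le2\tau$. Then (\ref{bracket}) gives $t-\tau=O(h^2)$, and hence
\[
(t-\tau)f(x)=\tfrac12m_1m_2(p_2-p_1)h^2v(x)+O(h^3).
\]
For small $h$ this contradicts the independence of $f$ and $v$ on $\mathcal W$. Since $X$ contains a nonconstant trajectory, (b) follows.

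If a forward orbit of $G$ lay in a cycle, then by (\ref{bracket}) it would advance along the cycle by a time $\tau+O(h^2)$ at each iteration. It would therefore enter the neighbourhood $\mathcal W$ chosen for that cycle, with the same contradiction. This proves (a).
\end{proof}

\section{Conclusions}

The identity proposed by Danca and Wang fails as an equality of limit sets, already for cycles. For chaotic attractors it holds exactly after a measurable change of variables that is close to the identity, together with a small change of speed. Switching between two fixed values thus synthesizes a copy of every chaotic HR attractor at every intermediate parameter value, with the standard Runge--Kutta method and a positive step size.

The results have the following limits. The map $\Psi$ is only measurable across trajectories. The copy need not attract its neighbourhood, so (\ref{track})--(\ref{haus}) concern the initial points $\Psi(x)$ and not Lebesgue-typical ones. The threshold $\nu_0$ is not explicit. Finally, the theorems apply wherever the HR system is chaotic, but we have not proved that it is chaotic at any particular parameter value.

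\end{document}
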